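\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ka}{\varkappa}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bna}{\boldsymbol{\nabla}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\jaco}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}_\lambda}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{Boundary vortices in thin-film micromagnetics by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
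Ignat and Kurzke showed that, in a thin film regime, the three-dimensional micromagnetic energy has a second order $\Gamma$-expansion governed by boundary vortices. We give a short and self-contained proof of their theorem. One mollification at a well-chosen scale replaces the magnetization by a scalar phase, and two test potentials bound the stray field from below. For the phase we use a pointwise inequality obtained by completing two squares. It leads to the compactness of the global Jacobian, the single multiplicity of the vortices, the exact core energy and the $W^{1,q}$ bounds. The second order expansion is obtained in the whole regime $h\ll\eta^2\ll h|\log h|$, without the earlier restriction $h\log|\log h|\ll\eta^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem of Ignat and Kurzke \cite{IK} on boundary vortices in thin ferromagnetic films. In their regime, the magnetization prefers to lie in the plane of the film and to be tangent to its edge. In a simply connected film it cannot do both continuously, so it reverses direction near finitely many points of the edge. The first order of the energy counts these points, and the second order describes their interaction. The original proof rests on a two-dimensional theory developed in the companion paper \cite{IKjac}. The proof below uses no result of either paper.

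We work in nondimensional variables. The film is $\bOm_h=\Om\times(0,h)$, where $\Om\subset\R^2\simeq\mathbb C$ is a bounded, simply connected $C^{1,1}$ domain. Three-dimensional objects are printed in bold, as in $\bfx=(x,x_3)$ and $\bna=(\nabla,\partial_{x_3})$. A magnetization is a map $\bfm_h=(m_h,m_{h,3})\in H^1(\bOm_h;\Sp^2)$. Its stray field potential $U_h\in H^1(\R^3)$ is defined by
\begin{equation}\label{maxwell}
\int_{\R^3}\bna U_h\cdot\bna\zeta\,d\bfx=\int_{\bOm_h}\bfm_h\cdot\bna\zeta\,d\bfx\qquad\text{for all }\zeta\in H^1(\R^3).
\end{equation}
With $\eta>0$ the reduced exchange length and $\eps=\eta^2/(h|\log h|)$, its energy is
\[
E_h(\bfm_h)=\frac1{|\log\eps|}\left(\frac1h\int_{\bOm_h}|\bna\bfm_h|^2\,d\bfx+\frac1{\eta^2h}\int_{\R^3}|\bna U_h|^2\,d\bfx\right).
\]

\subsection{A thin film regime}

\head{Regime} Throughout the paper $h\to0$, and $\eta=\eta(h)$ is such that
\begin{equation}\label{regime}
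\frac1{|\log h|}\ll\eps\ll1,\qquad\text{that is,}\qquad h\ll\eta^2\ll h|\log h|.
\end{equation}

\head{Notation} We set
\[
L=|\log\eps|,\qquad\Lambda=|\log h|,\qquad\lambda=2\pi\eps,
\]
so that $1/\eps\le\Lambda$ and $L\le\log\Lambda$ for small $h$. Constants $C$ do not depend on $h$. We split the energy as $L\,E_h(\bfm_h)=\int_\Om e_h\,dx+S_h$, where
\[
e_h(x)=\frac1h\int_0^h|\bna\bfm_h|^2\,dx_3,\qquad S_h=\frac1{\eps h^2\Lambda}\int_{\R^3}|\bna U_h|^2\,d\bfx .
\]
The vertical average $\bar\bfm_h=(\bar m_h,\bar m_{h,3})=\frac1h\int_0^h\bfm_h\,dx_3$ satisfies $|\bar\bfm_h|\le1$ and $|\nabla\bar\bfm_h|^2\le e_h$.

Let $\gamma$ be the counterclockwise arclength parametrization of $\dOm$, with period $\ell$. Write the unit tangent as $\tau=\gamma'=e^{ig}$ with $g:\R\to\R$ Lipschitz, so that $g(s+\ell)=g(s)+2\pi$. The curvature is $\ka=g'$ and the outer normal is $\nu=-i\tau$. Note that $(e^{i\f}\cdot\nu)^2=\sin^2(\f-g)$.

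\head{A reduced scalar model} We pass directly from $E_h$ to the functional
\[
\GG(\f)=\int_\Om|\nabla\f|^2\,dx+\frac1\lambda\int_{\dOm}\sin^2(\f-g)\,ds,\qquad\f\in H^1(\Om;\R).
\]

\begin{thm}\label{thm:red}
Assume \eqref{regime} and $\limsup_{h\to0}E_h(\bfm_h)<\infty$. Then there are Lipschitz functions $\f_h:\overline\Om\to\R$ such that, for every H\"older continuous $\chi:\overline\Om\to[0,1]$,
\begin{gather}
\|\bar m_h-e^{i\f_h}\|_{L^2(\Om)}+\|\bar m_h-e^{i\f_h}\|_{L^2(\dOm)}=o(1/L),\label{red1}\\
\int_\Om\chi|\nabla\f_h|^2\,dx\le\int_\Om\chi\,e_h\,dx+o(1),\label{red2}\\
\frac1\lambda\int_{\dOm}\sin^2(\f_h-g)\,ds\le S_h+o(1).\label{red3}
\end{gather}
In particular, $\GG(\f_h)\le L\,E_h(\bfm_h)+o(1)$.
\end{thm}

\subsection{Global Jacobian}

Write $a\times b=a_1b_2-a_2b_1$ and $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$. Following \cite{IKjac}, the global Jacobian of a map $u$ in $H^1(\Om;\R^2)$ or in $W^{1,1}(\Om;\Sp^1)$ acts on Lipschitz functions $\zeta$ by
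\[
\langle\jaco(u),\zeta\rangle=-\int_\Om(u\times\nabla u)\cdot\nabla^\perp\zeta\,dx .
\]
The function $\zeta$ need not vanish on $\dOm$. For such functionals we set $\|A\|_*=\sup\{|\langle A,\zeta\rangle|:|\nabla\zeta|\le1\text{ in }\Om\}$.

We shall use the integration by parts
\begin{equation}\label{ibp}
\int_\Om\nabla f\cdot\nabla^\perp\zeta\,dx=-\int_{\dOm}f\,\partial_\tau\zeta\,ds\qquad(f\in W^{1,1}(\Om),\ \zeta\text{ Lipschitz}).
\end{equation}
If $u\in H^1(\Om;\R^2)$, $\f\in H^1(\Om)$ and $v=e^{i\f}$, then
\[
u\times\nabla u=\nabla\f+(u-v)\times\nabla(u+v)-\nabla(u\times v),\qquad|u\times v|\le|u-v|.
\]
Hence \eqref{ibp} gives, for every $\phi\in BV(\dOm)$,
\begin{equation}\label{stab}
\begin{split}
\|\jaco(u)+\partial_\tau\phi\|_*\le{}&\|\f-\phi\|_{L^1(\dOm)}+\|u-v\|_{L^1(\dOm)}\\
&+\|u-v\|_{L^2(\Om)}\big(\|\nabla u\|_{L^2(\Om)}+\|\nabla\f\|_{L^2(\Om)}\big).
\end{split}
\end{equation}

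\subsection{$\Gamma$-expansion for boundary vortices}

\begin{df}\label{def:W}
A \emph{configuration} consists of $N\ge1$ distinct points $a_j\in\dOm$ and multiplicities $d_j\in\Z\setminus\{0\}$ with $\sum_jd_j=2$. We attach to it the measure
\begin{equation}\label{J}
J=-\ka\,\mathcal H^1\llcorner\dOm+\pi\sum_{j=1}^Nd_j\delta_{a_j}
\end{equation}
and a function $\phi\in BV(\dOm)$ with $\phi-g\in\pi\Z$ and $\partial_\tau\phi=-J$, which is unique up to a constant in $\pi\Z$. Let $\phi_*$ be the bounded harmonic extension of $\phi$. If all $|d_j|=1$, the \emph{renormalized energy} is
\[
W_\Om(\{(a_j,d_j)\})=\lim_{r\to0}\left(\int_{\Om\setminus\bigcup_jB_r(a_j)}|\nabla\phi_*|^2\,dx-\pi N\log\frac1r\right).
\]
\end{df}

The existence of this limit is checked in Lemma \ref{lem:outer}. We now state the main theorem, which is \cite[Theorem 9]{IK}. Set $\gamma_0=\pi\log\frac e{4\pi}$.

\begin{thm}\label{thm:main}
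Assume \eqref{regime}, and let $\bfm_h\in H^1(\bOm_h;\Sp^2)$ be a sequence with $\limsup_{h\to0}E_h(\bfm_h)<\infty$.
\begin{itemize}
\item[(i)] {\bf Compactness.} There are a subsequence and a configuration, with $J$ and $\phi$ as in Definition \ref{def:W}, such that
\begin{equation}\label{conv}
\|\jaco(\bar m_h)-J\|_*\to0
\end{equation}
and $\bar\bfm_h\to(e^{i\phi},0)$ in $L^p(\dOm)$ for all $p\in[1,\infty)$.
\end{itemize}
The following statements hold along any subsequence that satisfies \eqref{conv}.
\begin{itemize}
\item[(ii)] {\bf First order.} $\liminf_{h\to0}E_h(\bfm_h)\ge\pi\sum_j|d_j|$.
\item[(iii)] {\bf Second order.} Suppose that
\begin{equation}\label{sharp}
\limsup_{h\to0}|\log\eps|\Big(E_h(\bfm_h)-\pi\sum_j|d_j|\Big)<\infty .
\end{equation}
Then all $|d_j|=1$, and
\[
\liminf_{h\to0}|\log\eps|\big(E_h(\bfm_h)-\pi N\big)\ge W_\Om(\{(a_j,d_j)\})+N\gamma_0 .
\]
\item[(iv)] {\bf Strong compactness.} If \eqref{sharp} holds, then
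\[
\limsup_{h\to0}\frac1h\int_{\bOm_h}|\bna\bfm_h|^q\,d\bfx<\infty\qquad\text{for all }q\in[1,2).
\]
A subsequence of $\tilde\bfm_h(x,x_3)=\bfm_h(x,hx_3)$ converges in $L^p(\bOm_1)$, for all $p\in[1,\infty)$, to an $x_3$-independent map $(\tilde m,0)$. Moreover, $\tilde m\in W^{1,q}(\Om;\Sp^1)$ for all $q\in[1,2)$, and $\jaco(\tilde m)=J$.
\end{itemize}
\end{thm}

We also prove that these lower bounds are attained, which is \cite[Theorem 10]{IK}.

\begin{thm}\label{thm:up}
Assume \eqref{regime}. For every configuration there are $x_3$-independent magnetizations $\mathbf M_h=(M_h,0)$ such that $\|\jaco(M_h)-J\|_*\to0$, $M_h\to e^{i\phi_*}$ in $L^p(\Om)$ and in $L^p(\dOm)$ for all $p\in[1,\infty)$, and $E_h(\mathbf M_h)\to\pi\sum_j|d_j|$. If all $|d_j|=1$, they also satisfy
\[
|\log\eps|\big(E_h(\mathbf M_h)-\pi N\big)\to W_\Om(\{(a_j,d_j)\})+N\gamma_0 .
\]
\end{thm}

\begin{rem}
In \cite{IK}, parts (iii) and (iv) of Theorem \ref{thm:main} and the last assertion of Theorem \ref{thm:up} carry the extra hypothesis $\log|\log h|/|\log h|\ll\eps$. We do not need it, because Theorem \ref{thm:red} loses only $o(1)$ in the whole regime \eqref{regime}.
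\end{rem}

\subsection*{Outline of the paper}
Section \ref{sec:related} reviews earlier work and explains the main identity in a half-plane. Theorems \ref{thm:red}, \ref{thm:main} and \ref{thm:up} are proved in Sections \ref{sec:red}, \ref{sec:main} and \ref{sec:up}. The outside facts we use are textbook ones: the extension, trace and embedding theorems for Sobolev spaces, Helly's selection theorem, elementary potential theory, and the Hardy--Littlewood--Sobolev inequality.

\section{Related work. A calibration for boundary vortices}\label{sec:related}

The regime \eqref{regime} lies between the regime $\eta^2\sim h$ of Moser \cite{Moser} and the regime $\eta^2\sim h|\log h|$ of Kohn and Slastikov \cite{KS}. The latter authors, extending work of Carbou \cite{Carbou}, derived the functional $\GG$ with $\lambda$ fixed. Kurzke studied its limit $\lambda\to0$. He obtained the first order $\Gamma$-limit \cite{Ku1}, in the spirit of Alberti, Bouchitt\'e and Seppecher \cite{ABS}, and the renormalized energy of minimizers \cite{Ku2}, in the spirit of Bethuel, Brezis and H\'elein \cite{BBH}.

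The proof of Theorem \ref{thm:main} in \cite{IK,IKjac} has three stages. First, estimates of the Coulomb kernel reduce $E_h$ to a Ginzburg--Landau functional with a boundary penalty. Second, an approximation theorem replaces its configurations by $\Sp^1$-valued maps. Third, $\GG$ is analyzed, with separate arguments for compactness, single multiplicity and the core energy. The extensions to the Dzyaloshinskii--Moriya interaction \cite{IL} and to applied fields \cite{AK} follow this scheme. Recently, Cabr\'e, C\'onsul and Kurzke \cite{CCK} obtained a second order expansion for scalar boundary reactions with a general double-well potential. They use constrained minimizers, blow-up and a classification of solutions in the half-plane. Our method does not cover general potentials, since it relies on the explicit form of $\sin^2$.

\head{The half-plane} Let
\[
G(t)=t-\sin t\cos t,\qquad\text{so that}\qquad G'(t)=2\sin^2t .
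\]
Then $G$ is an odd, increasing, $2$-Lipschitz homeomorphism of $\R$, with $G(t+\pi)=G(t)+\pi$ and $G(t)=t$ on $\pi\Z$. For any function $\psi(s,y)$ on $\{y>0\}$, and with $p=\sin\psi/(y+\lambda)$,
\begin{equation}\label{model}
|\nabla\psi|^2=(\partial_s\psi+p\sin\psi)^2+(\partial_y\psi-p\cos\psi)^2-\frac{\partial_sG(\psi)}{y+\lambda}+\partial_y\frac{\sin^2\psi}{y+\lambda}.
\end{equation}
After integration, the last term cancels the boundary penalty $\lambda^{-1}\sin^2\psi$. The third term charges $\pi\,dy/(y+\lambda)$ to each horizontal line on which $\psi$ drops by $\pi$. Both squares vanish for the Peierls--Nabarro layer $\psi=\arg(s+i(y+\lambda))$ (see \cite{Toland}), so no constant is lost.

\head{Origin of the ideas} Identity \eqref{model} is the Weierstrass calibration attached to the translates of the layer. Calibrating a monotone solution by its translates is an idea of Alberti, Ambrosio and Cabr\'e \cite{AAC}. See \cite{CEF} for the fractional Laplacian and its extension problem. We are not aware of an earlier use of the explicit identity \eqref{model} in $\Gamma$-convergence. We obtain compactness from the primitive $G$ as Modica and Mortola do \cite{MM}.

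Local averages of maps with small mean oscillation stay close to the target, as in \cite{SU,BN}. Here a pigeonhole over scales provides the small oscillation. Lower bounds for the stray field by test potentials are well known, and are used near a film edge in \cite{LMS}. The algebra behind \eqref{stab} appears in \cite{IKjac}, and the use of a conjugate function away from the vortices goes back to \cite{BBH}. Our $W^{1,q}$ bound is a variant of Struwe's argument \cite{Struwe}, with the distance to $\dOm$ in place of the distance to the vortices.

\section{Reduction to a scalar model. Proof of Theorem \ref{thm:red}}\label{sec:red}

Let $y(x)$ be the signed distance to $\dOm$, positive in $\Om$. Since $\dOm$ is $C^{1,1}$, we can fix $t_0>0$ with $6t_0\|\ka\|_\infty\le1$ such that $x=\gamma(s)-y\nu(s)$ defines bi-Lipschitz coordinates $(s,y)\in(\R/\ell\Z)\times(-t_0,t_0)$ on the collar $\{|y|<t_0\}$. With $\mu=1-\ka(s)y\in[\frac12,2]$, we have
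\begin{equation}\label{coord}
dx=\mu\,ds\,dy,\qquad\nabla f=\mu^{-1}\partial_sf\,\tau-\partial_yf\,\nu .
\end{equation}
By the Cauchy--Schwarz inequality along normal segments,
\begin{equation}\label{slice}
\|f(\cdot,y)-f(\cdot,0)\|_{L^2(0,\ell)}^2\le2y\int_\Om|\nabla f|^2\,dx\qquad(0<y<t_0).
\end{equation}

In this section the hypotheses of Theorem \ref{thm:red} are in force, $h$ is small, and $u=\bar m_h$. Thus $|u|\le1$ and $\|\bar\bfm_h\|_{H^1(\Om)}^2\le CL$.

\begin{lem}\label{lem:scale}
There is a radius $\delta\in(e^{-2\sqrt\Lambda},e^{-\sqrt\Lambda})$ such that
\[
\Big|\fint_Bu\,dx\Big|^2\ge1-\Lambda^{-1/5}\qquad\text{for every disk $B\subset\Om$ of radius $\delta$.}
\]
\end{lem}

\begin{proof}
\emph{Step 1: $|u|$ is close to $1$ on average.} Let $f\in H^1(\R^2)$ extend $\bar m_{h,3}$, with $\|f\|_{H^1}^2\le CL$. Fix $b\in C_c^\infty(\R)$ with $b(t)=t$ on $[0,1]$, and test \eqref{maxwell} with $\zeta=h\,b(x_3/h)f(x)$. Since $\|\bna\zeta\|_{L^2}^2\le ChL$ and $\|\bna U_h\|_{L^2}^2\le C\eps Lh^2\Lambda\le h^2\Lambda$, we get
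\[
h\int_\Om\bar m_{h,3}^2\,dx=\int_{\R^3}\bna U_h\cdot\bna\zeta\,d\bfx-\int_{\bOm_h}x_3\,m_h\cdot\nabla f\,d\bfx\le Ch\sqrt{h\Lambda L}.
\]
Poincar\'e's inequality in $x_3$ gives $1-|\bar\bfm_h|^2=\frac1h\int_0^h|\bfm_h-\bar\bfm_h|^2\,dx_3\le h^2e_h$. Together,
\begin{equation}\label{unit}
\int_\Om(1-|u|^2)\,dx\le h^{1/3}.
\end{equation}

\emph{Step 2: choice of the scale.} Set
\[
I(\delta)=\delta^{-4}\iint_{x,x'\in\Om,\ |x-x'|<2\delta}|u(x)-u(x')|^4\,dx\,dx' .
\]
By Fubini's theorem and the planar Sobolev embedding $H^1\subset W^{1/2,4}$,\footnote{Here is a proof of this embedding. Extend $u$ to $H^1(\R^2)$ and let $n(z)=\|u(\cdot+z)-u\|_{L^4}^2$. Since $\dot H^{1/2}(\R^2)\subset L^4$, we have $n(z)\le C\int|\xi|\,|e^{iz\cdot\xi}-1|^2|\hat u(\xi)|^2\,d\xi$. Hence $n(z)\le C|z|\|\nabla u\|_{L^2}^2$ and $\int n(z)|z|^{-3}dz\le C\|\nabla u\|_{L^2}^2$. It follows that $\int n(z)^2|z|^{-4}dz\le C\|\nabla u\|_{L^2}^4$.}
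\[
\int_0^\infty I(\delta)\,\frac{d\delta}\delta=4\int_\Om\int_\Om\frac{|u(x)-u(x')|^4}{|x-x'|^4}\,dx\,dx'\le C\|u\|_{H^1(\Om)}^4\le CL^2 .
\]
The interval in the statement has measure $\sqrt\Lambda$ for $d\delta/\delta$. So it contains a $\delta$ with $I(\delta)\le CL^2\Lambda^{-1/2}$. For a disk $B\subset\Om$ of that radius, \eqref{unit} and Jensen's inequality give
\begin{align*}
1-\Big|\fint_Bu\Big|^2&=\fint_B(1-|u|^2)+\frac12\fint_B\fint_B|u(x)-u(x')|^2\\
&\le h^{1/3}\delta^{-2}+I(\delta)^{1/2}\le e^{-\Lambda/3+4\sqrt\Lambda}+CL\Lambda^{-1/4}\le\Lambda^{-1/5}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Take $\delta$ from Lemma \ref{lem:scale}. Every positive power of $\delta$ is smaller than every negative power of $\Lambda$, and hence than every positive power of $\eps$ or $1/L$.

\emph{Step 1: the phase.} Fix a bounded Lipschitz field $n$ on $\R^2$ that equals $\nu(s)$ for $|y|\le t_0/2$, and let $T(x)=x-2\delta n(x)$. Then $T$ is bi-Lipschitz, $|DT-\mathrm{Id}|\le C\delta$, and $B_\delta(T(x))\subset\Om$ for all $x\in\overline\Om$. Define
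\[
v(x)=\fint_{B_\delta(0)}u(T(x)+z)\,dz,\qquad x\in\overline\Om .
\]
This map is Lipschitz, $|\nabla v|\le C/\delta$, and $1-\Lambda^{-1/5}\le|v|^2\le1$. Since $\overline\Om$ is simply connected, $v=|v|e^{i\f_h}$ with $\f_h$ Lipschitz, and $|v||\nabla\f_h|\le|\nabla v|$.

Let $\chi$ have H\"older exponent $\alpha\in(0,1]$. Jensen's inequality and the change of variables $x\mapsto T(x)+z$ give
\[
\int_\Om\chi|\nabla v|^2\,dx\le\int_\Om\chi|\nabla u|^2\,dx+C\delta^\alpha L .
\]
Since $|\nabla u|^2\le e_h$ and $L\Lambda^{-1/5}\to0$, this proves \eqref{red2}.

Extending $u$ to $H^1(\R^2)$ and integrating along the segments from $x$ to $T(x)+z$, we find $\|u-v\|_{L^2(\Om)}\le C\delta\sqrt L$. The trace inequality then gives
\begin{equation}\label{trace}
\|u-v\|_{L^2(\dOm)}^2\le C\|u-v\|_{L^2(\Om)}\|u-v\|_{H^1(\Om)}\le C\delta L .
\end{equation}
As $|v-e^{i\f_h}|\le\Lambda^{-1/5}$, we obtain \eqref{red1}.

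\emph{Step 2: the stray field.} Let $f(s)=v(\gamma(s))\cdot\nu(s)$, so that $|f|\le1$ and $|f'|\le C/\delta$. Write $\|f\|$ for its norm in $L^2(0,\ell)$. Let $r$ be the distance from $(y,x_3)$ to the segment $\{0\}\times[0,h]$. We test \eqref{maxwell} with
\[
\zeta=f(s)\,\omega(r),\qquad\omega(r)=\log^+\frac{\delta^2}{\max(r,h)},
\]
extended by zero outside the collar. The maximum of $\omega$ is $\Lambda'=\log(\delta^2/h)$, and $\Lambda-4\sqrt\Lambda\le\Lambda'\le\Lambda-2\sqrt\Lambda$.

In the $(y,x_3)$-plane, the level lines of $r$ have length $2\pi r+2h$, and $\{r<\delta^2\}$ has area $O(\delta^4)$. So \eqref{coord} gives
\begin{align*}
\int_{\R^3}|\bna\zeta|^2\,d\bfx&\le(1+C\delta^2)\|f\|^2\int_h^{\delta^2}\frac{2\pi r+2h}{r^2}\,dr+C\delta^2\Lambda^2\\
&\le2\pi\Lambda\|f\|^2+C\delta^2\Lambda^2 .
\end{align*}
Inside the film $r=y$, so $\zeta$ does not depend on $x_3$ there, and
\begin{align*}
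\frac1h\int_{\bOm_h}\bfm_h\cdot\bna\zeta\,d\bfx&=\int_h^{\delta^2}\!\!\int_0^\ell f\,(u\cdot\nu)\,\mu\,ds\,\frac{dy}y+O(\delta\Lambda)\\
&=\Lambda'\|f\|^2+O(\Lambda\sqrt{\delta L}).
\end{align*}
The last equality holds because $\|\mu\,u(\cdot,y)\cdot\nu-f\|\le C\sqrt{\delta L}$ for $0<y<\delta^2$, by \eqref{slice} and \eqref{trace}.

Now integrate $|\bna U_h|^2\ge2t\,\bna U_h\cdot\bna\zeta-t^2|\bna\zeta|^2$ with $t=h/(2\pi)$, use \eqref{maxwell}, and divide by $\eps h^2\Lambda$:
\[
S_h\ge\frac{2\Lambda'-\Lambda}{\Lambda}\,\frac{\|f\|^2}{\lambda}-\frac{C\sqrt{\delta L}}\eps\ge(1-8\Lambda^{-1/2})\frac{\|f\|^2}\lambda-o(1).
\]
Finally, $f^2=|v|^2\sin^2(\f_h-g)$ and $S_h\le CL=o(\Lambda^{1/5})$. This gives \eqref{red3}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The calibration}

Fix $\alpha\in(0,1)$ and let
\[
\chi=\chi(y)=\Big(1-\Big(\frac y{\alpha t_0}\Big)^\alpha\Big)_+ .
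\]
We also regard $\chi$ as a H\"older continuous function on $\overline\Om$, supported in the collar. This weight absorbs the curvature terms in \eqref{model}, and it will give the estimate in (iv).

\begin{lem}\label{lem:cal}
Let $\f$ be Lipschitz on $\overline\Om$ and set $\psi(s,y)=\f-g(s)$. Then, almost everywhere in $\{0<y<t_0\}$,
\begin{equation}\label{cal}
\chi\mu|\nabla\f|^2\ge\frac{\chi\,|\partial_sG(\psi)|}{y+\lambda}+\partial_y\Big(\frac{\chi\mu\sin^2\psi}{y+\lambda}\Big).
\end{equation}
\end{lem}

\begin{proof}
Set $p=\sin\psi/(y+\lambda)$ and $Q=p\sin\psi\ge0$. Then $\partial_yQ=2p\cos\psi\,\partial_y\psi-p^2$. By \eqref{coord},
\begin{align*}
0&\le\mu^{-1}\big(|\partial_s\f|-\mu p\sin\psi\big)^2+\mu\big(\partial_y\psi-p\cos\psi\big)^2\\
&=\mu|\nabla\f|^2-2Q|\partial_s\f|-\mu\,\partial_yQ .
\end{align*}
Multiply by $\chi$, and use $|\partial_s\f|\ge|\partial_s\psi|-|\ka|$ and $\partial_y\mu=-\ka$. We find that the left side of \eqref{cal} exceeds the right side by at least $Q(-\mu\chi'-3|\ka|\chi)$. This is nonnegative, because $-\mu\chi'\ge1/(2t_0)\ge3\|\ka\|_\infty$ wherever $\chi>0$.
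\end{proof}

\subsection{Compactness and the first order}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Take $\f_h$ from Theorem \ref{thm:red}. Let $\psi_h=\f_h-g$, so that $\psi_h(s+\ell,y)=\psi_h(s,y)-2\pi$, and let
\[
V_h(y)=\int_0^\ell|\partial_sG(\psi_h(s,y))|\,ds .
\]
Integrating \eqref{cal} over $\{0<y<t_0\}$ gives
\[
\int_0^{t_0}\frac{\chi(y)}{y+\lambda}\,V_h(y)\,dy\le\GG(\f_h)\le L\,E_h(\bfm_h)+o(1).
\]
Since $\int_0^{L^{-2}}\chi\,dy/(y+\lambda)=(1+o(1))L$, there is $y_h\in(0,L^{-2})$ with
\begin{equation}\label{var}
V_h(y_h)\le E_h(\bfm_h)+o(1).
\end{equation}

Add a multiple of $2\pi$ to $\f_h$ so that $\psi_h(0,y_h)\in[0,2\pi)$. By Helly's theorem, a subsequence of $G(\psi_h(\cdot,y_h))$ converges pointwise and locally boundedly to a function in $BV_{\rm loc}(\R)$. We write this limit as $G(\psi_0)$. Since $G$ is a homeomorphism, $\psi_h(\cdot,y_h)\to\psi_0$ in $L^2(0,\ell)$. By \eqref{slice} and $y_hL\to0$, also $\psi_h(\cdot,0)\to\psi_0$ in $L^2(0,\ell)$.

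Now $\int_0^\ell\sin^2\psi_h(s,0)\,ds\le C\lambda L\to0$, so $\psi_0\in\pi\Z$ almost everywhere. Therefore $\psi_0=G(\psi_0)$ is a $\pi\Z$-valued function of locally bounded variation, which decreases by $2\pi$ over each period. In other words, $\phi=g+\psi_0$ is the function attached to some configuration, and
\begin{equation}\label{L2}
\f_h\to\phi\quad\text{in }L^2(\dOm).
\end{equation}
The lower semicontinuity of the total variation and \eqref{var} give $\pi\sum_j|d_j|\le\liminf E_h(\bfm_h)$ along this subsequence.

The convergence \eqref{conv} follows from \eqref{stab}, \eqref{red1} and \eqref{L2}. Moreover, $\bar m_h\to e^{i\phi}$ in $L^2(\dOm)$ by \eqref{red1} and \eqref{L2}. Since $|\bar\bfm_h|\le1$, this implies $\bar\bfm_h\to(e^{i\phi},0)$ in every $L^p(\dOm)$, $p<\infty$. Thus (i) holds.

If \eqref{conv} is given, we can run the same argument on an arbitrary subsequence, and it produces the same measure $J$. This proves (ii).
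\end{proof}

\subsection{The energy near the vortices and away from them}

Fix a configuration, with $a_j=\gamma(s_j)$. Near $a_j$, define polar coordinates by $s-s_j+iy=\varrho_je^{i\theta_j}$, $0\le\theta_j\le\pi$, and set
\[
D_j(r)=\{x\in\Om:\varrho_j<r\},\qquad\Om_r=\Om\setminus\bigcup_jD_j(r).
\]
Choose $r_0<\min(1,t_0)$ so that the sets $D_j(r_0)$ have disjoint closures. There are integers $k_j$ such that $\phi=g+\pi k_j+d_j\theta_j$ on $\dOm\cap\partial D_j(r_0)$.

For a Lipschitz function $\f$ and $r<r_0$, let $w_{j,r}(\theta)$ be the value of $\f-g-\pi k_j-d_j\theta_j$ at the point $(\varrho_j,\theta_j)=(r,\theta)$, and put
\[
\beta(r)=\sum_j\|w_{j,r}'\|_{L^2(0,\pi)} .
\]
We call $r$ \emph{good} for $\f$ if $|\f-\phi|\le\lambda^{1/3}$ at the $2N$ points $\gamma(s_j\pm r)$. Equivalently, $|w_{j,r}|\le\lambda^{1/3}$ at $\theta=0$ and $\theta=\pi$, for all $j$.

\begin{lem}\label{lem:core}
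If $r\in(\lambda,r_0)$ is good for $\f$, then
\begin{multline*}
\int_{\Om\setminus\Om_r}\chi|\nabla\f|^2\,dx+\frac1\lambda\int_{\dOm}\sin^2(\f-g)\,ds\\
\ge\sum_j\Big(\pi|d_j|\log\frac r\lambda+c(d_j)\Big)-C\Big(\beta(r)+r^\alpha+(\lambda/r)^{1/4}\Big).
\end{multline*}
Here $C$ depends only on $\Om$, $\alpha$ and the configuration, and
\[
c(d)=\frac\pi2-2\int_0^{\pi/2}G(|d|\theta)\cot\theta\,d\theta,\qquad c(\pm1)=\pi\log\frac e2 .
\]
\end{lem}

\begin{proof}
Fix $j$ and omit the indices. On the arc $\varrho=r$ we have $y=r\sin\theta$, and $\psi=\f-g$ equals $\Psi(\theta)=\pi k+d\theta+w(\theta)$. We integrate \eqref{cal} over $D(r)$, the first term on the right along horizontal chords and the second along vertical ones. Since $|ds|=y\,d\theta$ on the arc,
\[
\int_{D(r)}\chi|\nabla\f|^2\,dx+\frac1\lambda\int_{s_j-r}^{s_j+r}\sin^2\psi(s,0)\,ds\ge I_1+I_2,
\]
where
\[
I_1=\int_0^r\frac{\chi\,|G(\Psi(\pi-\theta))-G(\Psi(\theta))|}{y+\lambda}\,dy,\qquad I_2=\int_0^\pi\frac{\chi\mu y}{y+\lambda}\sin^2\Psi\,d\theta,
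\]
and $\theta=\arcsin(y/r)$ in $I_1$.

As $r$ is good, $|w(\theta)|$ and $|w(\pi-\theta)|$ are at most $\lambda^{1/3}+\beta\sqrt\theta$. By the properties of $G$,
\[
|G(\Psi(\pi-\theta))-G(\Psi(\theta))|\ge\pi|d|-2G(|d|\theta)-4\lambda^{1/3}-4\beta\sqrt\theta .
\]
For the first term we use $\int_0^r\chi\,dy/(y+\lambda)\ge\log(r/\lambda)-Cr^\alpha$. For the second and the fourth we use $\chi\,dy/(y+\lambda)\le dy/y=\cot\theta\,d\theta$. The third contributes at most $4\lambda^{1/3}\log(1+r/\lambda)\le C(\lambda/r)^{1/4}$. Hence
\[
I_1\ge\pi|d|\log\frac r\lambda-2\int_0^{\pi/2}G(|d|\theta)\cot\theta\,d\theta-C\big(\beta+r^\alpha+(\lambda/r)^{1/4}\big).
\]
In $I_2$ we have $\chi\mu y/(y+\lambda)\ge1-Cr^\alpha-\sqrt{\lambda/y}$ and $\sin^2\Psi\ge\sin^2(d\theta)-|w|$. So
\[
I_2\ge\frac\pi2-C\big(\beta+r^\alpha+(\lambda/r)^{1/4}\big).
\]
Summing over $j$ gives the inequality. The value of $c(\pm1)$ follows from $\int_0^{\pi/2}\theta\cot\theta\,d\theta=\frac\pi2\log2$ and $\int_0^{\pi/2}\cos^2\theta\,d\theta=\frac\pi4$.
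\end{proof}

We turn to the energy in $\Om_r$. Let $\Theta_j$ be a continuous branch of $\arg(x-a_j)$ on $\overline\Om\setminus\{a_j\}$. Along the $C^{1,1}$ curve $\dOm$, it has a bounded derivative apart from a jump of $-\pi$ at $a_j$. So $\phi-\sum_jd_j\Theta_j$ is Lipschitz on $\dOm$, and
\begin{equation}\label{decomp}
\phi_*=\sum_jd_j\Theta_j+R,
\end{equation}
where $R\in H^1(\Om)$ is bounded and harmonic, with Lipschitz trace.

By \eqref{coord}, the differential of $x\mapsto(s-s_j,y)$ differs from a fixed rotation by $O(|x-a_j|)$. Consequently $\varrho_j=|x-a_j|+O(|x-a_j|^2)$ and, near $a_j$,
\begin{equation}\label{polar}
\nabla^\perp\log|x-a_j|=\nabla\Theta_j=\nabla\theta_j+O(1)=\nabla^\perp\log\varrho_j+O(1).
\end{equation}

\begin{lem}\label{lem:outer}
\begin{itemize}
\item[(a)] For every $\sigma>0$ there are $r_\sigma\in(0,r_0)$ and a locally Lipschitz function $Z$ on $\overline\Om\setminus\{a_1,\dots,a_N\}$ such that $Z-d_j\log\varrho_j$ is constant in each $D_j(r_\sigma)$ and $\int_\Om|\nabla\phi_*-\nabla^\perp Z|^2\,dx\le\sigma$. For $r<r_\sigma$ and $f\in W^{1,1}(\Om)\cap H^1(\Om_r)$,
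\begin{multline}\label{outer}
\int_{\Om_r}\big(|\nabla f|^2-|\nabla\phi_*|^2\big)\,dx=\int_{\Om_r}\big(|\nabla f-\nabla^\perp Z|^2-|\nabla\phi_*-\nabla^\perp Z|^2\big)\,dx\\
-2\int_{\dOm\cap\partial\Om_r}(f-\phi)\,\partial_\tau Z\,ds .
\end{multline}
\item[(b)] As $r\to0$, the quantity $\int_{\Om_r}|\nabla\phi_*|^2\,dx-\pi\sum_jd_j^2\log\frac1r$ has a finite limit $W$. If all $|d_j|=1$, then $W=W_\Om(\{(a_j,d_j)\})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\Om$ is simply connected, $\nabla R=\nabla^\perp R^*$ for some $R^*\in H^1(\Om)$. Thus $\nabla\phi_*=\nabla^\perp Z_*$ with $Z_*=\sum_jd_j\log|x-a_j|+R^*$. Let $Z_0$ be locally Lipschitz on $\overline\Om\setminus\{a_1,\dots,a_N\}$ and equal to $d_j\log\varrho_j$ near each $a_j$. By \eqref{polar}, $Z_*-Z_0\in H^1(\Om)$. Functions in $C^\infty(\overline\Om)$ that are constant near each $a_j$ are dense in $H^1(\Om)$. We take $Z=Z_0+Z_1$, where $Z_1$ is such a function close to $Z_*-Z_0$.

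The function $Z$ is constant on each arc $\varrho_j=r$. So $Z|_{\Om_r}$ extends by constants to a Lipschitz function $\zeta$ on $\Om$. To get \eqref{outer}, expand the squares and apply \eqref{ibp} to $f-\phi_*$ and $\zeta$.

(b) Let $f$ be the right side of \eqref{decomp}, with $R$ replaced by a Lipschitz function that has the same trace. For this $f$ the boundary term in \eqref{outer} vanishes, and $\nabla f-\nabla^\perp Z\in L^2(\Om)$. So the left side of \eqref{outer} converges as $r\to0$. Since $\mu|\nabla f|^2=d_j^2\varrho_j^{-2}+O(\varrho_j^{-1})$ near $a_j$, the limit $W$ exists. The last assertion follows from $\Om_{r+Cr^2}\subset\Om\setminus\bigcup_jB_r(a_j)\subset\Om_{r-Cr^2}$.
\end{proof}

\subsection{The second order and strong compactness}

It remains to add the two estimates at a radius where the error $\beta(r)$ is paid for by the square in \eqref{outer}.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
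As in the proof of (ii), we may pass to a subsequence and assume \eqref{L2}. Let $M=\sum_j|d_j|$. By \eqref{sharp} and Theorem \ref{thm:red},
\begin{equation}\label{upper}
\GG(\f_h)\le\pi M\log\frac1\lambda+C .
\end{equation}

\emph{Step 1: most radii are good.} At a point of $\dOm$ where $|\f_h-\phi|>\lambda^{1/3}$, either $|\f_h-\phi|>\pi/2$ or $\sin^2(\f_h-g)\ge\frac4{\pi^2}\lambda^{2/3}$. The set of these points has length at most $C\|\f_h-\phi\|_{L^2(\dOm)}^2+C\lambda^{1/3}L=o(1)$. So the radii in $(0,r_0)$ that are not good for $\f_h$ form a set of measure $o(1)$.

\emph{Step 2: adding the estimates.} Fix $\sigma>0$, take $Z$ from Lemma \ref{lem:outer}, and set
\[
Y_h(r)=\int_{\Om_r}|\nabla\f_h-\nabla^\perp Z|^2\,dx .
\]
This function is nonincreasing and locally absolutely continuous, with
\[
-Y_h'(r)=\sum_j\int_0^\pi|\nabla\f_h-\nabla^\perp Z|^2\,\mu\,r\,d\theta_j\qquad\text{for a.e. }r<r_\sigma,
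\]
the integrands being evaluated on $\varrho_j=r$. In $D_j(r_\sigma)$, \eqref{polar} gives $\nabla(\f_h-g-d_j\theta_j)=\nabla\f_h-\nabla^\perp Z+O(1)$. Hence the function $\beta=\beta_h$ associated with $\f_h$ satisfies
\begin{equation}\label{beta}
\beta_h(r)\le C\sqrt{-rY_h'(r)}+Cr\qquad\text{for a.e. }r<r_\sigma .
\end{equation}

Let $\rho<r_\sigma$ be small and let $\rho'\in(0,\rho)$. For $r\in(\rho',\rho)$ and $f=\f_h$, the boundary term in \eqref{outer} is $o(1)$ uniformly in $r$, by \eqref{L2}. Add \eqref{outer} to Lemma \ref{lem:core}, and use $\chi\le1$, \eqref{beta} and Lemma \ref{lem:outer}(b). For almost every good $r\in(\rho',\rho)$ we obtain, uniformly in $r$,
\begin{multline}\label{sum}
\GG(\f_h)-\pi M\log\frac1\lambda\ge\pi\sum_j(d_j^2-|d_j|)\log\frac1\rho+W+\sum_jc(d_j)\\
+Y_h(r)-K\sqrt{-rY_h'(r)}-2\sigma-o(1).
\end{multline}
The constant $K>0$ depends only on $\Om$, $\alpha$ and the configuration. One $\sigma$ comes from Lemma \ref{lem:outer}(a). The other bounds the terms $Cr^\alpha$ and the error in Lemma \ref{lem:outer}(b), which is possible for all sufficiently small $\rho$.

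\emph{Step 3: choice of the radius.} Take $\rho'=\rho\,e^{-3K^2/\sigma}$. We claim that, for small $h$,
\begin{equation}\label{radius}
K\sqrt{-rY_h'(r)}\le\tfrac12Y_h(r)+\sigma
\end{equation}
holds on a set of good radii in $(\rho',\rho)$ of positive measure. Otherwise the nondecreasing function $1/(Y_h+2\sigma)$ has derivative at least $1/(4K^2r)$ at almost every good $r\in(\rho',\rho)$. By Step 1, its increment over $(\rho',\rho)$ is then at least $\frac3{4\sigma}-o(1)$. This is impossible, since its values lie in $(0,\frac1{2\sigma}]$.

Choose a good radius $r_h\in(\rho',\rho)$ at which \eqref{beta}, \eqref{sum} and \eqref{radius} hold. Then
\begin{multline}\label{final}
\GG(\f_h)-\pi M\log\frac1\lambda\ge\pi\sum_j(d_j^2-|d_j|)\log\frac1\rho+W+\sum_jc(d_j)\\
+\tfrac12Y_h(r_h)-3\sigma-o(1).
\end{multline}

\emph{Step 4: conclusion.} By \eqref{upper}, the left side of \eqref{final} is bounded above independently of $h$ and $\rho$. Letting $h\to0$ and then $\rho\to0$ shows that $d_j^2=|d_j|$ for all $j$. So all $|d_j|=1$ and $M=N$. Finally, $\log\frac1\lambda=L-\log2\pi$ and $c(\pm1)-\pi\log2\pi=\gamma_0$. Since $\sigma$ is arbitrary, \eqref{final} and Theorem \ref{thm:red} give (iii).
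\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Given $q\in[1,2)$, run the preceding proof with $\alpha=1-q/2$, with $\sigma=1$ and with a fixed small $\rho$. By \eqref{upper} and \eqref{final}, $Y_h(r_h)\le C$. By \eqref{beta} and \eqref{radius}, it follows that $\beta_h(r_h)\le C$. Lemma \ref{lem:core} at $r=r_h$, combined with \eqref{red2} and \eqref{red3}, now gives
\[
\int_\Om\chi\,e_h\,dx+S_h\ge\pi NL-C .
\]
On the other hand, $\int_\Om e_h\,dx+S_h\le\pi NL+C$ by \eqref{sharp}. Subtracting, and using $y^\alpha\le C(1-\chi)$ in $\Om$, we find
\[
\int_\Om y^\alpha e_h\,dx\le C .
\]
The inequalities of Jensen and H\"older yield
\[
\frac1h\int_{\bOm_h}|\bna\bfm_h|^q\,d\bfx\le\int_\Om e_h^{q/2}\,dx\le\Big(\int_\Om y^\alpha e_h\,dx\Big)^{q/2}\Big(\int_\Om y^{-q/2}\,dx\Big)^{1-q/2}\le C .
\]
Every subsequence has a further subsequence to which this applies, so the bound holds along the whole sequence.

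Thus $\tilde\bfm_h$ is bounded in $W^{1,q}(\bOm_1)$ and $\|\partial_{x_3}\tilde\bfm_h\|_{L^q}\le Ch$, for every $q<2$. By Rellich's theorem, a subsequence converges in $L^1(\bOm_1)$, and hence in every $L^p(\bOm_1)$ with $p<\infty$. The limit $(\tilde m,\tilde m_3)$ has unit length, is independent of $x_3$, and lies in $W^{1,q}$ for all $q<2$. It is also the $L^p(\Om)$-limit of $\bar\bfm_h$. So $|\tilde m|=1$ by \eqref{red1}, and $\tilde m_3=0$. Lastly, $\bar m_h\to\tilde m$ in $L^3(\Om)$ and $\nabla\bar m_h\rightharpoonup\nabla\tilde m$ in $L^{3/2}(\Om)$. Hence $\langle\jaco(\bar m_h),\zeta\rangle\to\langle\jaco(\tilde m),\zeta\rangle$ for every Lipschitz $\zeta$, and \eqref{conv} gives $\jaco(\tilde m)=J$.
\end{proof}

\section{Recovery sequences. Proof of Theorem \ref{thm:up}}\label{sec:up}

\begin{proof}[Proof of Theorem \ref{thm:up}]
In Steps 1--3 we assume that all $|d_j|=1$.

\emph{Step 1: the construction.} We move each singularity in \eqref{decomp} out of the film, to $a_j^\lambda=a_j+\lambda\nu(a_j)$. Set
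\[
\Theta_j^\lambda=\Theta_j+\operatorname{Arg}\frac{x-a_j^\lambda}{x-a_j},\qquad\f^\lambda=\sum_jd_j\Theta_j^\lambda+R,\qquad M_h=e^{i\f^\lambda},
\]
where $\operatorname{Arg}$ is the principal argument. For small $\lambda$, the function $\Theta_j^\lambda$ is a smooth branch of $\arg(x-a_j^\lambda)$ on $\overline\Om$, and $|x-a_j|+\lambda\le3|x-a_j^\lambda|$ there. So $\f^\lambda\in H^1(\Om)$, $\nabla\f^\lambda$ is bounded in $L^{4/3}(\Om)$, and
\begin{equation}\label{diff}
|\Theta_j^\lambda-\Theta_j|\le\frac{C\lambda}{|x-a_j|+\lambda},\qquad|\nabla(\Theta_j^\lambda-\Theta_j)|\le\frac{C\lambda}{|x-a_j|^2}.
\end{equation}
In particular $\f^\lambda\to\phi_*$ in $L^p(\Om)$ and in $L^p(\dOm)$ for $p<\infty$. By \eqref{stab}, $\|\jaco(M_h)-J\|_*\to0$.

\emph{Step 2: the exchange energy.} Fix $t>1$ and let $B=\bigcup_jB_{t\lambda}(a_j)$. By \eqref{decomp} and \eqref{diff},
\begin{align*}
\int_{\Om\setminus B}|\nabla\f^\lambda|^2\,dx&=\int_{\Om\setminus B}|\nabla\phi_*|^2\,dx+O(1/t)\\
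&=\pi N\log\frac1{t\lambda}+W_\Om+O(1/t)+o(1).
\end{align*}
The norm of $\nabla\f^\lambda-d_j\nabla\Theta_j^\lambda$ in $L^2(\Om\cap B_{t\lambda}(a_j))$ tends to $0$. After a dilation by $1/\lambda$, we get
\[
\int_{\Om\cap B_{t\lambda}(a_j)}|\nabla\f^\lambda|^2\,dx\to\int_{\{|x|<t,\ x_2>0\}}\frac{dx}{|x+i|^2}.
\]
In polar coordinates about $-i$, the last integral equals $\int_0^\pi\log(t\sin\theta)\,d\theta=\pi\log\frac t2$, up to an error that vanishes as $t\to\infty$. Letting $h\to0$ and then $t\to\infty$, we conclude that
\begin{equation}\label{exch}
\int_\Om|\nabla\f^\lambda|^2\,dx=\pi N\log\frac1{2\lambda}+W_\Om+o(1).
\end{equation}

\emph{Step 3: the stray field.} Substitute $s=s_j+\lambda\xi$ near $a_j$. By \eqref{diff} and dominated convergence,
\[
\frac1\lambda\int_{\dOm}(M_h\cdot\nu)^2\,ds=\frac1\lambda\int_{\dOm}\sin^2(\f^\lambda-\phi)\,ds\to N\int_\R\frac{d\xi}{1+\xi^2}=\pi N .
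\]
The potential of $\mathbf M_h$ is $U'+U''$, where $U'$ is the Newtonian potential of the charge $-\nabla\cdot M_h$ in $\bOm_h$ and $U''$ is that of the charge $M_h\cdot\nu$ on $\Sigma=\dOm\times(0,h)$. The Dirichlet integral of the Newtonian potential of a charge $q$ is $\frac1{4\pi}\iint|\bfx-\bfx'|^{-1}\,dq\,dq$. By the planar Hardy--Littlewood--Sobolev inequality,
\[
\int_{\R^3}|\bna U'|^2\le\frac{h^2}{4\pi}\int_\Om\int_\Om\frac{|\nabla\f^\lambda(x)|\,|\nabla\f^\lambda(x')|}{|x-x'|}\le Ch^2\|\nabla\f^\lambda\|_{L^{4/3}}^2\le Ch^2 .
\]
For $\bfx\in\Sigma$ we have $\int_\Sigma|\bfx-\bfx'|^{-1}\,d\mathcal H^2(\bfx')\le h(2\Lambda+C)$. Indeed, the points within arclength $h$ of $\bfx$ contribute $O(h)$. For the others we use $|\gamma(s)-\gamma(s')|^{-1}\le|s-s'|^{-1}+C$, valid for $|s-s'|\le\ell/2$. With $2ab\le a^2+b^2$, this gives
\[
\int_{\R^3}|\bna U''|^2\le\frac{h^2(2\Lambda+C)}{4\pi}\int_{\dOm}(M_h\cdot\nu)^2\,ds .
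\]
Divide both estimates by $\eps h^2\Lambda$. Since $\eps\Lambda\to\infty$, the triangle inequality yields $S_h\le\pi N+o(1)$. Together with \eqref{exch},
\[
L\,E_h(\mathbf M_h)\le\pi NL+W_\Om+N\gamma_0+o(1).
\]
The opposite inequality is Theorem \ref{thm:main}(iii).

\emph{Step 4: general multiplicities.} Replace each $a_j$ by $|d_j|$ distinct points of multiplicity $\operatorname{sgn}d_j$ within distance $1/n$ of $a_j$. Normalize the corresponding functions $\phi^{(n)}$ to agree with $\phi$ away from the $a_j$. As $n\to\infty$, they converge boundedly and almost everywhere to $\phi$. So their harmonic extensions converge to $\phi_*$ in $L^p(\Om)$, and the measures \eqref{J} converge in $\|\cdot\|_*$. For each $n$, Steps 1--3 give magnetizations whose energies tend to $\pi\sum_j|d_j|$. A diagonal argument completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio, X. Cabr\'e, On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property, \emph{Acta Appl. Math.} 65 (2001).

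\bibitem{ABS} G. Alberti, G. Bouchitt\'e, P. Seppecher, Un r\'esultat de perturbations singuli\`eres avec la norme $H^{1/2}$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 319 (1994).

\bibitem{AK} K. Awashra, M. Kurzke, Boundary vortices in the presence of a magnetic field, arXiv:2507.15412.

\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{BN} H. Brezis, L. Nirenberg, Degree theory and BMO. I. Compact manifolds without boundaries, \emph{Selecta Math.} 1 (1995).

\bibitem{CCK} X. Cabr\'e, N. C\'onsul, M. Kurzke, Minimizers for boundary reactions: renormalized energy, location of singularities, and applications, arXiv:2603.06435.

\bibitem{CEF} X. Cabr\'e, I. U. Erneta, J.-C. Felipe-Navarro, A Weierstrass extremal field theory for the fractional Laplacian, arXiv:2211.16536.

\bibitem{Carbou} G. Carbou, Thin layers in micromagnetism, \emph{Math. Models Methods Appl. Sci.} 11 (2001).

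\bibitem{IKjac} R. Ignat, M. Kurzke, Global Jacobian and $\Gamma$-convergence in a two-dimensional Ginzburg--Landau model for boundary vortices, \emph{J. Funct. Anal.} 280 (2021); arXiv:1910.06039.

\bibitem{IK} R. Ignat, M. Kurzke, An effective model for boundary vortices in thin-film micromagnetics, \emph{Math. Models Methods Appl. Sci.} 33 (2023); arXiv:2202.02778.

\bibitem{IL} R. Ignat, F. L'Official, Renormalised energy between boundary vortices in thin-film micromagnetics with Dzyaloshinskii--Moriya interaction, arXiv:2401.17830.

\bibitem{KS} R. V. Kohn, V. V. Slastikov, Another thin-film limit of micromagnetics, \emph{Arch. Ration. Mech. Anal.} 178 (2005).

\bibitem{Ku1} M. Kurzke, A nonlocal singular perturbation problem with periodic well potential, \emph{ESAIM Control Optim. Calc. Var.} 12 (2006).

\bibitem{Ku2} M. Kurzke, Boundary vortices in thin magnetic films, \emph{Calc. Var. Partial Differential Equations} 26 (2006).

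\bibitem{LMS} R. G. Lund, C. B. Muratov, V. V. Slastikov, Edge domain walls in ultrathin exchange-biased films, arXiv:1810.01939.

\bibitem{MM} L. Modica, S. Mortola, Un esempio di $\Gamma$-convergenza, \emph{Boll. Un. Mat. Ital. B} 14 (1977).

\bibitem{Moser} R. Moser, Boundary vortices for thin ferromagnetic films, \emph{Arch. Ration. Mech. Anal.} 174 (2004).

\bibitem{SU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983).

\bibitem{Struwe} M. Struwe, On the asymptotic behavior of minimizers of the Ginzburg--Landau model in $2$ dimensions, \emph{Differential Integral Equations} 7 (1994).

\bibitem{Toland} J. F. Toland, The Peierls--Nabarro and Benjamin--Ono equations, \emph{J. Funct. Anal.} 145 (1997).

\end{thebibliography}

\end{document}
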